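\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\GeV}{\,\textrm{GeV}}
\newcommand{\eV}{\,\textrm{eV}}

\begin{document}

\title{Constraint on $B-L$ cosmic strings from leptogenesis with
arbitrary neutrino masses and flavor effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic strings formed at the $U(1)_{B-L}$ breaking scale $\eta_{B-L}$
release heavy Majorana neutrinos, whose decays contribute to the baryon
asymmetry of the Universe (BAU). The known lower limits on $\eta_{B-L}$ in
this scenario neglect lepton flavor and depend strongly on the light
neutrino masses. We show that, for hierarchical heavy neutrinos, the CP
asymmetry and the $\Delta L=2$ washout couple to the same combination of
chemical potentials. This gives an upper bound on the baryon asymmetry that
is independent of the light masses, mixings and phases, holds in every
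flavor regime, and is optimal within a factor of $2.5$. Taking into account
the plasma friction on the strings, we find that the ``slow death'' (SD) of
loops requires
$\eta_{B-L}\gtrsim 5.9\times10^{15}(\mathcal{N}g_{1})^{-1/4}\GeV$, where
$\mathcal{N}$ is the number of neutrinos per loop and
$g_{1}=M_{1}/\eta_{B-L}$. For $\mathcal{N}=g_{1}=1$ this is about two orders
of magnitude above the known limits for degenerate neutrinos and four above
the one for hierarchical neutrinos. The ``quick death'' (QD) process gives
less than $2\%$ of the BAU. For hierarchical light neutrinos, a scaling
network that obeys the pulsar timing bound gives less than $0.1\%$, even if
all the energy it loses becomes heavy neutrinos.
\end{abstract}
\maketitle

Measurements of the cosmic microwave background (CMB) fix the baryon
asymmetry of the Universe (BAU) at \cite{planck}
\begin{equation}
\eta_{B}^{CMB}\equiv\frac{n_{B}}{n_{\gamma}}=(6.12\pm0.04)\times10^{-10}.
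\label{obs}
\end{equation}
Leptogenesis \cite{fukugita} relates this number to the neutrino masses. The
heavy Majorana neutrinos $N_{i}$ of the seesaw mechanism produce a $B-L$
asymmetry in their decays, and sphalerons turn a fraction $28/79$ of it into
baryon number \cite{sphaleron}.

If the masses $M_{i}$ of these neutrinos come from the breaking of a gauged
$U(1)_{B-L}$ at a scale $\eta_{B-L}$, the same transition forms cosmic
strings \cite{kibble,vilenkin}. Their loops are a nonthermal source of heavy
neutrinos \cite{lew,jeannerot,sahu,sahu2,postma}. Direct emission of Majorana
fermions by such strings has also been studied recently \cite{okada}.

Sahu, Bhattacharjee and Yajnik \cite{sahu} found that, for hierarchical light
neutrinos, the loops can explain the BAU only if
$\eta_{B-L}\gtrsim1.7\times10^{11}\GeV$. They later confirmed this scale with
Boltzmann equations \cite{sahu2}. Gu and Mao \cite{gu} treated degenerate
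neutrinos. For $g_{1}\equiv M_{1}/\eta_{B-L}=0.1$ they obtained
$\eta_{B-L}\gtrsim3.3$, $5.3$ and $9.5\times10^{15}\GeV$ at
$\bar{m}\equiv(\sum m_{i}^{2})^{1/2}=0.2$, $0.4$ and $1.0\eV$, with limits
proportional to $g_{1}^{-2}$. Jeannerot and Postma \cite{postma} extended the
scenario to strings formed at the end of hybrid inflation. These works use
one lepton flavor, for which the Davidson--Ibarra bound \cite{ibarra}
suppresses the CP asymmetry of a degenerate spectrum. The asymmetries of the
individual flavors have no such suppression \cite{abada}, so this argument
fails once flavor is resolved. The limits of Refs.~\cite{sahu,gu} also omit
the $\Delta L=2$ washout at $T\ll M_{1}$, and they apply the scaling rate of
loop production at times when the strings are damped by the plasma.

In this paper we derive an upper bound on the asymmetry that holds for every
light neutrino mass matrix and every rate of the standard model (SM)
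interactions, and we use it to obtain stronger limits on $\eta_{B-L}$. Our
setting is that of Refs.~\cite{sahu,gu}. The Universe is dominated by SM
radiation, $M_{1}\ll M_{2},M_{3}$, and we consider the asymmetry made by the
$N_{1}$ that the strings release. We use kinetic equations linearized in the
chemical potentials, at leading order in $M_{1}/M_{2,3}$ and $T/M_{1}$.

We first recall the evolution of the strings. With $g_{\ast}=106.75$, the
expansion rate and the entropy density are
\begin{equation}
H=\frac{1}{2t}=\frac{T^{2}}{M_{0}},\qquad
M_{0}=\frac{M_{Pl}}{17.15}=7.12\times10^{17}\GeV,\qquad s=46.8\,T^{3}.
\end{equation}
A scaling network of tension $\mu$ transfers to loops a power per unit volume
\begin{equation}
P=q\mu t^{-3}.
\label{power}
\end{equation}
The model of Refs.~\cite{sahu,gu} has $q=1/x^{2}$ with $x=0.5$, and the
velocity-dependent one-scale model \cite{martins} gives $q\simeq8$. In the
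``quick death'' (QD) process a constant fraction $f_{QD}$ of this power goes
at once into massive particles. In the ``slow death'' (SD) process a loop
born at $t_{b}$ with length $C\Gamma G\mu t_{b}$ radiates gravitational waves
until $t=(C+1)t_{b}$ and then releases $\mathcal{N}\sim1$ neutrinos. The
release rate is \cite{sahu}
\begin{equation}
\frac{dn_{N_{1}}^{SD}}{dt}=\mathcal{N}f_{SD}\,
\frac{(C+1)^{3/2}}{x^{2}C\,\Gamma G\mu}\,t^{-4}.
\label{sdrate}
\end{equation}
To allow a direct comparison we take the values of Ref.~\cite{gu}:
$\Gamma=100$, $C=1$, $f_{SD}=1$, $\mu=\eta_{B-L}^{2}$ and $g_{1}\leq1$.

These rates do not apply at arbitrarily early times. Aharonov--Bohm
scattering damps the motion of a string over a length \cite{friction,martins}
\begin{equation}
l_{f}=\frac{\mu}{\beta T^{3}},\qquad
\beta=\frac{2\zeta(3)}{\pi^{2}}\sum b\,\sin^{2}\pi\nu .
\end{equation}
The sum runs over the light states, $b$ is $3/4$ for fermions and $1$ for
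bosons, and $2\pi\nu$ is the phase acquired around the string. The field that
gives mass to $N_{i}$ carries two units of $B-L$, so $\nu=(B-L)/2$. The 18
lepton states have $\sin^{2}\pi\nu=1$ and the 72 quark states have $1/4$,
which gives $\beta=6.58$. Friction exceeds Hubble damping as long as
$l_{f}<t$, that is, above the temperature
\begin{equation}
T_{\ast}=\frac{2\mu}{\beta M_{0}}=89.5\,G\mu\,M_{0}.
\label{tstar}
\end{equation}
As usual \cite{vilenkin}, we take the scaling era to begin at $T_{\ast}$.
Equation (\ref{sdrate}) then applies for $T\leq T_{\ast}/\sqrt{2}$. Loops
born earlier are treated separately below. Some restriction of this kind is
unavoidable (see also Ref.~\cite{postma}). At
$T=M_{1}=\eta_{B-L}=1.7\times10^{11}\GeV$, a loop of length $\Gamma G\mu t$
would have an energy of only $7\times10^{3}\GeV$, far too little to make one
$N_{1}$.

Observations bound the tension from above. The CMB gives \cite{caloni}
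\begin{equation}
G\mu<1.2\times10^{-7}\ \ \textrm{(Nambu--Goto)},\qquad
G\mu<1.8\times10^{-7}\ \ \textrm{(Abelian Higgs)},
\label{cmb}
\end{equation}
and the first of these means $\eta_{B-L}<4.2\times10^{15}\GeV$. For the
large-loop distribution found in Nambu--Goto simulations, pulsar timing and
interferometer data give \cite{zhang}
\begin{equation}
G\mu<1.3\times10^{-10}.
\label{pta}
\end{equation}
The diffuse gamma ray background requires
$f_{QD}(\eta_{B-L}/10^{16}\GeV)^{2}\lesssim9.6\times10^{-6}$
\cite{sahu,sahu2}, or
\begin{equation}
f_{QD}\,G\mu\lesssim6.4\times10^{-12}.
\label{gamma}
\end{equation}

In two-component notation, the neutrino sector is described by
\begin{equation}
-\mathcal{L}=h_{aj}(l_{a}\phi)N_{j}+\frac{1}{2}M_{j}N_{j}N_{j}+H.c.
\end{equation}
Up to a sign the light mass matrix is $m=v^{2}hM^{-1}h^{T}$, with
$v=174\GeV$. Its singular values at the scale of leptogenesis are
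$m_{1}\leq m_{2}\leq m_{3}$. We define the unit vector
$u_{a}=h_{a1}/(h^{\dagger}h)_{11}^{1/2}$. On average, one $N_{1}$ decay adds
to the flavor matrix of lepton doublet asymmetries the amount \cite{cp}
\begin{equation}
\varepsilon_{ab}=\frac{3i}{32\pi(h^{\dagger}h)_{11}}\sum_{j\neq1}
\frac{M_{1}}{M_{j}}\left[h_{a1}h_{bj}^{\ast}(h^{\dagger}h)_{j1}
-h_{aj}h_{b1}^{\ast}(h^{\dagger}h)_{1j}\right],
\end{equation}
and it adds $\Tr\varepsilon$ to the Higgs asymmetry. The overall sign will
not matter. The bracket vanishes for $j=1$, so the sum can be extended to all
$j$:
\begin{equation}
\varepsilon=\frac{i\varepsilon_{0}}{2}
\left(uu^{T}m^{\ast}-m\,u^{\ast}u^{\dagger}\right),\qquad
\varepsilon_{0}=\frac{3M_{1}}{16\pi v^{2}}.
\label{eps}
\end{equation}

Let $R$ be the number of decays per unit volume and time of the $N_{1}$
released by strings, and let $Y_{N}=\int(R/s)\,dt$. We shall use the
dimensionless function
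\begin{equation}
J(T)=\frac{M_{1}R}{sHT},\qquad M_{1}Y_{N}=\int J\,dT.
\end{equation}
Since the kinetic equations are linear, the string contribution is their
solution with source $R$ and no initial asymmetry. It gives
\begin{equation}
\eta_{B}=\frac{28}{79}\times7.04\times|Y_{B-L}|,
\label{conv}
\end{equation}
where $Y$ denotes a density divided by $s$. Following Ref.~\cite{gu}, we
count the neutrinos released below a temperature $T_{F}$ well under $M_{1}$.
We allow any $T_{F}\leq M_{1}/7$, which includes all the values used there.

The main task is to bound $Y_{B-L}$ without knowing the flavor dynamics. For
each SM species $\psi$, let $\xi_{\psi}$ be its chemical potential divided by
$T$, which for fermions is a Hermitian matrix in flavor space. In kinetic
equilibrium its asymmetry is
\begin{equation}
Y_{\psi}=\frac{T^{3}}{6s}\,g_{\psi}\xi_{\psi},\qquad
g_{\psi}=6,3,3,2,1,4\quad\textrm{for}\quad\psi=q_{L},u_{R},d_{R},l,e_{R},\phi .
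\end{equation}
We define
\begin{equation}
Z=\xi_{l}+\xi_{\phi}\mathbf{1},\qquad A=Zm+mZ^{T},\qquad
\|A\|^{2}=\Tr AA^{\dagger}.
\end{equation}

At $T\ll M_{1}$ the $\Delta L=2$ reactions are
$l_{a}\phi\to\bar{l}_{b}\bar{\phi}$, $l_{a}l_{b}\to\bar{\phi}\bar{\phi}$,
$\phi\phi\to\bar{l}_{a}\bar{l}_{b}$ and their inverses. Their squared
amplitude, summed over isospin, is $24|m_{ab}|^{2}\,p_{a}\cdot p_{b}/v^{4}$.
After the angular average and the symmetry factors, the three reactions
contribute $6$, $3$ and $3$ times $|m_{ab}|^{2}\hat{s}/v^{4}$ for each ordered
pair $(a,b)$, where $\hat{s}$ is the squared center-of-mass energy. The final
phase space is $1/8\pi$, and the Maxwell--Boltzmann integral of $\hat{s}$
over the initial phase space is $T^{6}/2\pi^{4}$. The equilibrium rate per
unit volume is therefore $\gamma|m_{ab}|^{2}$, with
\begin{equation}
\gamma=\frac{3T^{6}}{4\pi^{5}v^{4}},
\label{rate}
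\end{equation}
in agreement with the standard result \cite{pedestrians}. In a basis where
$Z$ is diagonal, detailed balance gives the net rate
$\gamma|m_{ab}|^{2}(Z_{aa}+Z_{bb})$. In a general basis the equations read
(for the flavor structure, compare Ref.~\cite{lavignac})
\begin{equation}
s\dot{Y}_{l}=S+\cdots,\qquad s\dot{Y}_{\phi}=\Tr S+\cdots,\qquad
S=R\,\varepsilon-\gamma\left(Am^{\dagger}+mA^{\dagger}\right).
\label{kin}
\end{equation}
The dots stand for SM Yukawa interactions, strong and weak sphalerons, flavor
oscillations, and the washout by inverse decays and $\Delta L=1$ scatterings.

Now consider
\begin{equation}
X^{2}=\sum_{\psi}\frac{\Tr Y_{\psi}^{2}}{g_{\psi}},\qquad
X\dot{X}=\frac{T^{3}}{6s}\sum_{\psi}\Tr(\xi_{\psi}\dot{Y}_{\psi}),
\end{equation}
which measures the free energy stored in the asymmetries. By the linearized
$H$ theorem, the terms shown as dots cannot increase $X$. Indeed, at a given
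instant we may diagonalize every $\xi_{\psi}$. Each reaction, with
equilibrium rate $\gamma_{r}$, then adds
$-\gamma_{r}(\sum_{in}\xi-\sum_{out}\xi)^{2}$ to
$s\sum\Tr(\xi_{\psi}\dot{Y}_{\psi})$. Oscillation terms are commutators with
$Y_{\psi}$ and add nothing. This is true whether the rates are fast, slow or
comparable to $H$.

The two remaining terms add $\Tr(ZS)$. Since $m$ and $A$ are symmetric,
Eq.~(\ref{eps}) gives
\begin{equation}
\Tr(Z\varepsilon)=\varepsilon_{0}\,\mathrm{Im}(u^{\dagger}Zm\,u^{\ast})
=\frac{\varepsilon_{0}}{2}\,\mathrm{Im}(u^{\dagger}Au^{\ast}),\qquad
\Tr\!\left[Z(Am^{\dagger}+mA^{\dagger})\right]=\|A\|^{2}.
\label{key}
\end{equation}
This is the central observation: the source and the washout involve the same
matrix $A$. An asymmetry can escape the $\Delta L=2$ washout only in those
flavor directions in which the decays hardly produce it. Using
$|u^{\dagger}Au^{\ast}|\leq\|A\|$ and completing the square, we get
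\begin{equation}
\frac{dX^{2}}{dt}\leq\frac{T^{3}}{3s^{2}}
\left(\frac{\varepsilon_{0}R}{2}\|A\|-\gamma\|A\|^{2}\right)
\leq\frac{T^{3}\varepsilon_{0}^{2}R^{2}}{48\,s^{2}\gamma}.
\end{equation}
Both $m$ and $u$ have dropped out. Inserting $\varepsilon_{0}$, $\gamma$,
$R=sHTJ/M_{1}$ and $dt=-dT/(HT)$, we find
\begin{equation}
X^{2}\leq\frac{\pi^{3}}{1024}\int_{0}^{T_{F}}J^{2}\,\frac{dT}{M_{0}}.
\label{xbound}
\end{equation}

To pass from $X$ to $Y_{B-L}$ we use the vanishing of the total hypercharge.
It allows us to write
$Y_{B-L}=\sum_{\psi}(B-L-\frac{8}{11}y)_{\psi}\Tr Y_{\psi}$, where $y_{\psi}$
is the hypercharge of $\psi$. Summed over species and generations with
weights $g_{\psi}$, the products $(B-L)^{2}$, $(B-L)y$ and $y^{2}$ give $13$,
$8$ and $11$. The Cauchy--Schwarz inequality then yields
\begin{equation}
Y_{B-L}^{2}\leq\left(13-\frac{64}{11}\right)X^{2}=\frac{79}{11}X^{2}.
\label{cs}
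\end{equation}
Combining Eqs.~(\ref{conv}), (\ref{xbound}) and (\ref{cs}), we arrive at our
main inequality,
\begin{equation}
\eta_{B}\leq1.164\left[\int_{0}^{T_{F}}J^{2}(T)\,\frac{dT}{M_{0}}\right]^{1/2}.
\label{main}
\end{equation}
It holds for any light masses, ordering, mixing angles and phases. The mass
$M_{1}$ enters only through the rest energy of the decaying neutrinos.
Corrections to Eq.~(\ref{rate}), such as quantum statistics, rescale the
bound as $\gamma^{-1/2}$.

A second bound follows if we discard the washout instead. Equation
(\ref{eps}) shows that $(\Tr\varepsilon^{2})^{1/2}$ and $|\Tr\varepsilon|$
are both at most $\varepsilon_{0}m_{3}$. Hence
\begin{equation}
\dot{X}\leq\frac{R}{s}\left[\frac{\Tr\varepsilon^{2}}{2}
+\frac{(\Tr\varepsilon)^{2}}{4}\right]^{1/2}
\leq\frac{\sqrt{3}}{2}\,\varepsilon_{0}m_{3}\,\frac{R}{s},
\end{equation}
and Eq.~(\ref{cs}) gives
\begin{equation}
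\eta_{B}\leq5.71\times10^{-16}\,\frac{m_{3}}{0.05\eV}\,
\frac{M_{1}Y_{N}}{\textrm{GeV}}.
\label{linear}
\end{equation}
This is the flavored form of an estimate familiar from inflaton decay
\cite{asaka}. It depends on $m_{3}$, but not on when the neutrinos are
released or how long they live.

In Eq.~(\ref{main}) we may replace the decay rate by the release rate if the
decays are prompt. For nonrelativistic neutrinos of width $\Gamma_{1}$, $R/s$
is the convolution of the release rate per unit entropy with
$\Gamma_{1}e^{-\Gamma_{1}t}$. The integral in Eq.~(\ref{main}) is
proportional to $\int(R/s)^{2}t^{3/2}dt$, and for release at $t'$ and decay
at $t$ we have $(t/t')^{3/4}\leq\exp[\frac{3}{2}H(T_{F})(t-t')]$. By Young's
inequality the replacement therefore costs at most a factor
$[1-3H(T_{F})/2\Gamma_{1}]^{-1}$. Here
$\Gamma_{1}/H(T_{F})\geq49\,\tilde{m}_{1}/m_{\ast}$, with
$m_{\ast}=1.07\times10^{-3}\eV$ and
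$\tilde{m}_{1}=(h^{\dagger}h)_{11}v^{2}/M_{1}\geq m_{1}$ \cite{pedestrians}.
The factor is below $1.04$ for $\tilde{m}_{1}\geq10^{-3}\eV$, and we omit it.
A smaller $\tilde{m}_{1}$ forces $m_{3}\simeq0.05\eV$. In that case, and for
highly boosted neutrinos, we use Eq.~(\ref{linear}).

To see how close Eq.~(\ref{main}) is to the true maximum, we solve
Eq.~(\ref{kin}) in a simple limit. We neglect inverse decays, charged lepton
Yukawa couplings and weak sphalerons during leptogenesis, and set
$\xi_{\phi}=c\,\Tr\xi_{l}$ with a constant $c\geq0$. For example, $c=1/3$
when only the top Yukawa coupling is in equilibrium. In the basis
$m=\mathrm{diag}(m_{1},m_{2},m_{3})$, the diagonal elements $Y_{i}$ of
$Y_{l}$ obey the closed system
\begin{equation}
-\frac{dY_{i}}{dT}=\frac{3J}{16\pi v^{2}}\,m_{i}^{2}r_{i}
-\frac{1}{T_{i}}\Big(Y_{i}+c\sum_{k}Y_{k}\Big),
\label{diag}
\end{equation}
\begin{equation}
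r_{i}=-\frac{\mathrm{Im}\,u_{i}^{2}}{m_{i}},\qquad
T_{i}=\frac{\pi^{5}v^{4}}{9m_{i}^{2}M_{0}}
=4.38\times10^{10}\GeV\left(\frac{\textrm{eV}}{m_{i}}\right)^{2}.
\end{equation}
Take a constant $J$, negligible $m_{1}$ and $m_{2}$, and
$|\mathrm{Im}\,u_{3}^{2}|=1$. The final asymmetry is then
\begin{equation}
|Y_{B-L}|=\frac{\pi^{3/2}}{16}\,J\left[\frac{T_{F}}{(1+c)M_{0}}\right]^{1/2}
\frac{1-e^{-\tau}}{\sqrt{\tau}},\qquad \tau=\frac{(1+c)T_{F}}{T_{3}}.
\end{equation}
For $c=1/3$, $m_{3}=0.05\eV$ and $T_{F}=1.65\times10^{13}\GeV$ we have
$\tau=1.26$, and the result is $0.41$ times the bound. The coefficient in
Eq.~(\ref{main}) is thus optimal within a factor of $2.5$.

Equation (\ref{diag}) also contains an exact cancellation. The seesaw
relation $h^{T}m^{-1}h=M/v^{2}$ gives $\sum_{i}u_{i}^{2}/m_{i}=1/\tilde{m}_{1}$,
which is real. As in Ref.~\cite{ibarra}, it follows that
\begin{equation}
\sum_{i}r_{i}=0,\qquad\sum_{i}m_{i}|r_{i}|\leq1.
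\label{poly}
\end{equation}
Since $m_{i}^{2}T_{i}$ does not depend on $i$, the stationary solution for
constant $J$ is $Y_{i}\propto r_{i}$. It carries flavor asymmetries but no
total lepton number.

For general $J$ the final lepton number is
$(3/16\pi v^{2})\int dT\,J\sum_{i}m_{i}^{2}r_{i}p_{i}$. Here $p_{i}(T)$ is
the lepton number left by one unit injected into flavor $i$ at temperature
$T$. It solves $p_{i}'=-p_{i}/T_{i}-c\sum_{k}p_{k}/T_{k}$ with $p_{i}(0)=1$,
and we bound its effect in three steps. First, the quantity
$E=\sum p_{i}^{2}-c(\sum p_{i})^{2}/(1+3c)$ satisfies
$E'=-2\sum p_{i}^{2}/T_{i}\leq-2E/T_{1}$, $E(0)=3/(1+3c)$ and
$p_{j}^{2}\leq(1+c)E$. Hence $|p_{j}|\leq\sqrt{3}\,e^{-T/T_{1}}$. Second, for
$i<j$ the difference $d=p_{i}-p_{j}$ obeys
$d'=p_{j}/T_{j}-p_{i}/T_{i}=-d/T_{i}+\delta\,p_{j}$, with
$\delta=1/T_{j}-1/T_{i}$. This gives $|d|\leq\sqrt{3}\,\delta\,Te^{-T/T_{1}}$,
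and so
\begin{equation}
|m_{j}^{2}p_{j}-m_{i}^{2}p_{i}|\leq\sqrt{3}\,(m_{j}^{2}-m_{i}^{2})
\left(1+\frac{T}{T_{3}}\right)e^{-T/T_{1}}.
\end{equation}
Third, a linear function on the polygon (\ref{poly}) is largest at a vertex,
where $r_{j}=-r_{i}=\pm1/(m_{i}+m_{j})$ and the third component vanishes. We
conclude that in this limit
\begin{equation}
|Y_{B-L}|\leq\frac{3\sqrt{3}\,(m_{3}-m_{1})}{16\pi v^{2}}
\int_{0}^{\infty}J(T)\left(1+\frac{T}{T_{3}}\right)e^{-T/T_{1}}\,dT.
\label{unflav}
\end{equation}

We now apply these bounds to the strings. In what follows we require
$\eta_{B}\geq6.0\times10^{-10}$, the $3\sigma$ lower limit from
Eq.~(\ref{obs}).

In the SD case, Eq.~(\ref{sdrate}) gives
\begin{equation}
J_{SD}=11.4\,\mathcal{N}g_{1}\,\frac{T^{2}}{\eta_{B-L}M_{0}}.
\label{jsd}
\end{equation}
Let us first ignore friction and the charged lepton Yukawa couplings, as
Ref.~\cite{gu} does. Then Eq.~(\ref{unflav}) becomes
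\begin{equation}
\eta_{B}^{SD}\leq2.72\times10^{-31}\,\mathcal{N}g_{1}\,
\frac{m_{3}-m_{1}}{\textrm{eV}}\left(1+\frac{3m_{3}^{2}}{m_{1}^{2}}\right)
\frac{(T_{1}/\textrm{GeV})^{3}}{\eta_{B-L}/\textrm{GeV}}.
\label{sdunflav}
\end{equation}
This decreases with $\eta_{B-L}$, whereas the estimate without washout grows
as $\eta_{B-L}^{2}$. Take $\mathcal{N}=1$, $g_{1}=0.1$, and the mass
splittings and three lower limits of Ref.~\cite{gu}. The right-hand side is
then $1.9\times10^{-11}$, $7.2\times10^{-14}$ and $6.1\times10^{-17}$ for
$\bar{m}=0.2$, $0.4$ and $1.0\eV$. In this approximation the $\Delta L=2$
washout alone closes all three windows left open there. However, $T_{1}$ is
close to or below $10^{12}\GeV$ for these masses, where the $\tau$ Yukawa
coupling matters. A conclusion valid in every flavor regime needs
Eq.~(\ref{main}).

Inserting Eq.~(\ref{jsd}) into Eq.~(\ref{main}), and integrating over its
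range of validity $T\leq T_{\ast}/\sqrt{2}=63.3\,G\mu M_{0}$, we obtain
\begin{equation}
\eta_{B}^{SD}\leq\frac{1.164\times11.4}{\sqrt{5}}\,\mathcal{N}g_{1}\,
\frac{M_{0}}{\eta_{B-L}}\,(63.3\,G\mu)^{5/2}
=1.1\times10^{4}\,\mathcal{N}g_{1}(G\mu)^{2}.
\end{equation}
The SD process can therefore explain the BAU only if
\begin{equation}
G\mu\gtrsim\frac{2.3\times10^{-7}}{(\mathcal{N}g_{1})^{1/2}},\qquad
\eta_{B-L}\gtrsim\frac{5.9\times10^{15}\GeV}{(\mathcal{N}g_{1})^{1/4}},
\label{sdlimit}
\end{equation}
whatever the light neutrino mass matrix. If the decays are not prompt, we use
Eq.~(\ref{linear}) with $Y_{N}=3.3\times10^{3}\,\mathcal{N}(G\mu)^{2}$ and
find almost the same limit,
\begin{equation}
\eta_{B-L}\gtrsim5.9\times10^{15}\GeV
\left(\mathcal{N}g_{1}\,\frac{m_{3}}{0.05\eV}\right)^{-1/5}.
\end{equation}

Table~\ref{tab} compares Eq.~(\ref{sdlimit}) with the earlier limits. For
$\mathcal{N}g_{1}\leq1$ it lies above the CMB bound (\ref{cmb}). Most of the
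numerical gain comes from confining the scaling rate to the scaling era,
while Eq.~(\ref{main}) makes the result independent of neutrino masses and
flavor. Like the earlier limits, it inherits the order-one uncertainties of
the loop model. In particular, multiplying $T_{\ast}$ by $\theta$ multiplies
the limit on $\eta_{B-L}$ by $\theta^{-5/8}$. At the CMB bound the asymmetry
falls short by a factor of at least $38$ for $\mathcal{N}g_{1}=0.1$. For
$\mathcal{N}g_{1}=1$ the factor is $3.8$, so the conflict is then marginal.

\begin{table}
\caption{Lower limits on $\eta_{B-L}$, in GeV, in the SD process with
$\mathcal{N}=1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Light neutrino spectrum & $g_{1}=1$ & $g_{1}=0.1$\\
\hline
hierarchical, one flavor \cite{sahu} & $1.7\times10^{11}$ & --\\
$\bar{m}=0.2\eV$, one flavor \cite{gu} & $3.3\times10^{13}$ & $3.3\times10^{15}$\\
$\bar{m}=0.4\eV$, one flavor \cite{gu} & $5.3\times10^{13}$ & $5.3\times10^{15}$\\
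$\bar{m}=1.0\eV$, one flavor \cite{gu} & $9.5\times10^{13}$ & $9.5\times10^{15}$\\
any spectrum and flavor regime, Eq.~(\ref{sdlimit}) & $5.9\times10^{15}$ & $1.0\times10^{16}$
\end{tabular}
\end{ruledtabular}
\end{table}

In the QD case we need no assumption on the number of neutrinos per loop.
Each $N_{1}$ costs at least the energy $M_{1}$, and Eq.~(\ref{power}) gives
\begin{equation}
\frac{P}{sHT}=16\pi q\,G\mu.
\label{budget}
\end{equation}
With $q=4$ and Eq.~(\ref{gamma}), this means
$J_{QD}\leq64\pi f_{QD}G\mu\lesssim1.3\times10^{-9}$. Equation (\ref{main})
then gives
\begin{equation}
\eta_{B}^{QD}\lesssim1.5\times10^{-9}\,(T_{0}/M_{0})^{1/2},
\end{equation}
where $T_{0}\leq T_{F}$ is the temperature at which the release begins. For
$T_{0}\leq T_{\ast}$ and the weaker of the bounds (\ref{cmb}), we get
$\eta_{B}^{QD}\lesssim6\times10^{-12}$. For long-lived $N_{1}$ with
$m_{3}=0.05\eV$, Eq.~(\ref{linear}) gives $9\times10^{-12}$ instead. Even if
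friction is ignored and $T_{0}=\eta_{B-L}/7$, prompt decays give at most
$5\times10^{-11}$. Reference \cite{gu} found the QD contribution to be small
for one flavor, one neutrino per loop and $\bar{m}\geq0.06\eV$. None of these
three restrictions is needed.

The same energy budget covers every other way in which a scaling network may
make neutrinos, including emission from cusps and kinks and the decay of
emitted bosons. Energy transferred to subhorizon loops does not grow
afterwards. Equation (\ref{budget}) therefore implies
$M_{1}Y_{N}\leq16\pi qG\mu T_{\ast}$ for any loop sizes and lifetimes, and
Eq.~(\ref{linear}) gives
\begin{equation}
\eta_{B}\leq1.46\times10^{7}\,\frac{q}{8}\,\frac{m_{3}}{0.05\eV}\,(G\mu)^{2}.
\label{any}
\end{equation}
For $q=8$ and $m_{3}=0.05\eV$ the BAU requires
$\eta_{B-L}\gtrsim9.8\times10^{14}\GeV$. Networks subject to Eq.~(\ref{pta})
give $\eta_{B}\leq2.5\times10^{-13}$, and even $m_{3}=0.6\eV$ raises this only
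to $3\times10^{-12}$. If the scaling law with $q=4$ is instead extended up to
$T=\eta_{B-L}$, the same argument gives $\eta_{B-L}\gtrsim9\times10^{13}\GeV$.
The hierarchical SD limit of Ref.~\cite{sahu} thus rises by a factor of about
$500$ even without friction, to roughly the QD value found there.

It remains to estimate the contribution of loops born in the friction era,
the epoch considered in Ref.~\cite{lew}. This part depends more strongly on
the network model. Let $L$ be the distance between long strings and $w$ their
velocity. In the overdamped limit the equations of Ref.~\cite{martins} are
\begin{equation}
w=\frac{kl_{f}}{L},\qquad
\frac{d}{dt}\frac{L^{2}}{t}=k(k+\tilde{c})\frac{l_{f}}{t},\qquad
P=\frac{\tilde{c}\,w\mu}{L^{3}},
\end{equation}
with $k\simeq0.9$ and $\tilde{c}\simeq0.23$. Since $l_{f}\propto t^{3/2}$, a
network formed at $T_{c}\sim\eta_{B-L}$ has
$L^{2}\geq\frac{2}{3}k(k+\tilde{c})\,l_{f}t\,[1-(T/T_{c})^{3}]$, whatever its
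initial density. The bracket is close to one below $T_{F}$, so
$P/(sHT)\lesssim0.25\,T/M_{0}$. If the loops have length $\alpha L$ and each
promptly releases $\mathcal{N}$ neutrinos, $J$ is this quantity times
$\mathcal{N}M_{1}/(\mu\alpha L)$. For $T_{F}\leq M_{1}/7$, Eq.~(\ref{main})
then gives
\begin{equation}
J\lesssim1.1\,\frac{\mathcal{N}g_{1}}{\alpha}\,
\frac{T^{7/2}}{\eta_{B-L}^{2}M_{0}^{3/2}},\qquad
\eta_{B}\lesssim0.056\,\frac{\mathcal{N}g_{1}^{5}}{\alpha}\,G\mu .
\end{equation}
These loops can explain the BAU only if
$\eta_{B-L}\gtrsim1.3\times10^{15}(\alpha/\mathcal{N})^{1/2}g_{1}^{-5/2}\GeV$.
For $\mathcal{N}\sim\alpha\sim1$ they are negligible at $g_{1}=0.1$, and at
$g_{1}=1$ they lower the combined limit only to about $10^{15}\GeV$. If their
entire energy went into $N_{1}$ rather than into heat, Eq.~(\ref{main}) would
give $\eta_{B}\lesssim0.17\,(T_{F}/M_{0})^{3/2}$. This extreme case requires
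$\eta_{B-L}\geq M_{1}\gtrsim10^{13}\GeV$, and our bounds do not exclude it.

In summary, the CP asymmetry of $N_{1}$ and the $\Delta L=2$ washout are tied
together by Eq.~(\ref{key}). As a result, the baryon asymmetry from any
nonthermal supply of $N_{1}$ in the radiation era at $T\ll M_{1}$ obeys
Eq.~(\ref{main}). This bound contains no light neutrino parameter, holds in
all flavor regimes, and can be approached within a factor of $2.5$.

For $B-L$ strings, the SD process requires
$\eta_{B-L}\gtrsim5.9\times10^{15}(\mathcal{N}g_{1})^{-1/4}\GeV$, and the QD
process supplies less than $2\%$ of the BAU. A scaling network that satisfies
the pulsar timing bound falls short by more than two orders of magnitude,
however it emits its neutrinos. These statements do not cover nearly
degenerate heavy neutrinos, asymmetries made by $N_{2}$ or $N_{3}$, or
emission before the end of reheating \cite{postma}.

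\end{document}
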